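\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theo}{\sc Theorem}
\newtheorem{prop}{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}{\sc Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Continuous spectrum at every base point]{Continuous spectrum at every base point for smooth mixing Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every torus of dimension at least three we construct a smooth, volume preserving, minimal and mixing flow whose time one map generates Schr\"odinger operators without eigenvalues, for every H\"older sampling function and every base point. From dimension four on, the flow is a reparametrization of a linear flow. We show that such a reparametrization cannot exist on the three torus, and cannot be real analytic in any dimension. The obstruction comes from a converse to Gordon's lemma.
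\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $T$ of a compact metric space $\Omega$, a continuous function $V:\Omega\to\R$ and a point $x\in\Omega$ determine a Schr\"odinger operator on $\ell^2(\Z)$,
\begin{equation}\tag{$*$}
(H_{T,V,x}u)_n=u_{n+1}+u_{n-1}+V(T^nx)u_n .
\end{equation}

Chaotic dynamics tends to produce eigenvalues. Fayad and Qu \cite{FQ} showed that mixing alone does not. They found a smooth mixing flow on $\T^3$ whose time one map gives operators without eigenvalues for all H\"older $V$ and \emph{almost every} $x$. Our main purpose is to remove the exceptional set. Here is an informal version of the result; the precise one is Theorem \ref{main} below.

\begin{theorem*}
Every torus of dimension at least three carries a smooth volume preserving mixing diffeomorphism for which the operators $(*)$ have no eigenvalues, for every H\"older potential and every base point.
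\end{theorem*}

We first describe the background. Localization holds for independent random potentials \cite{KS} and, at weak coupling and in suitable energy intervals, for potentials generated by hyperbolic toral automorphisms \cite{BS}. In the opposite direction, the basic tool is Gordon's lemma \cite{G}, which excludes eigenvalues when the potential nearly repeats itself around the origin.

An almost sure statement about eigenvalues need not hold at all points, even for a minimal system. The almost Mathieu operator is an example \cite{JS}. Absence of eigenvalues at every point is known for sufficiently Liouville rotations \cite{AS} and for Sturmian potentials \cite{DKL}, which are far from mixing. Boshernitzan and Damanik \cite{BD} derived from a repetition property the almost sure absence of eigenvalues for generic continuous $V$. For smooth mixing systems the best earlier result that we know of is that of \cite{FQ}, which builds on the mixing reparametrizations of \cite{F1,F2}. It rests on a Borel--Cantelli argument, and we will see that its exceptional set is really there.

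We now turn to the precise statements.

\begin{defi}
Let $\rho=(\rho_k)_{k\ge1}$ be a sequence of positive numbers. A point $x$ is \emph{$\rho$-recurrent} if $\dist(T^kx,x)<\rho_k$ for infinitely many $k$. Following \cite{FQ}, it is \emph{super-recurrent} if this holds with $\rho_k=\exp(-k^\alpha)$ for some $\alpha>1$.
\end{defi}

A \emph{modulus} is a nondecreasing function $\varpi:(0,\infty)\to(0,\infty)$ that tends to $0$ at $0$. We call $V$ \emph{$\varpi$-continuous} if $|V(x)-V(y)|\le C\varpi(\dist(x,y))$ for some $C$ and all $x\ne y$. The single modulus $1/\log(1+1/r)$ covers all H\"older functions. A \emph{reparametrization of a linear flow} on $\T^d$ is the flow of a vector field $\omega/\tau$, with $\omega\in\R^d$ and $\tau:\T^d\to(0,\infty)$. It preserves the measure with density $\tau$.

\begin{theo}\label{main}
Let $d\ge3$ and let $\rho$ be any sequence of positive numbers. There is a $C^\infty$ flow on $\T^d$, mixing for a probability measure with smooth positive density, whose time one map $T$ is minimal and uniquely ergodic, and such that every $x\in\T^d$ is $\rho$-recurrent for $T$. If $d\ge4$, the flow can be taken to be a reparametrization of a linear flow.

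Consequently, for any modulus $\varpi$ the flow can be chosen so that $H_{T,V,x}$ has purely continuous spectrum for every $\varpi$-continuous $V$ and every $x\in\T^d$.
\end{theo}

The next theorem shows that the restriction $d\geq4$ is necessary, and that reparametrizations with this property cannot be analytic.

\begin{theo}\label{obstruction}
Let $T$ be the time one map of a mixing $C^\infty$ reparametrization of a linear flow on $\T^d$. Call $x$ \emph{exceptional} if it is not super-recurrent and $H_{T,V,x}$ has an eigenvalue for some Lipschitz function $V$.
\begin{enumerate}
\item[(i)] If $d=3$, there is an exceptional point.
\item[(ii)] If the reparametrization is real analytic, almost every point is exceptional.
\end{enumerate}
\end{theo}

Part (i) applies to the example of \cite{FQ}. Smooth area preserving flows without fixed points on $\T^2$ are never mixing \cite{Ko}. Hence dimension three is the lowest possible for the flows of Theorem \ref{main}. Moreover, a smooth mixing reparametrization of a linear flow on $\T^d$, with no eigenvalues for any H\"older $V$ and any $x$, exists \emph{if and only if} $d\ge4$.

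The eigenvalues in Theorem \ref{obstruction} come from the following converse to Gordon's lemma. For maps with polynomial growth of derivatives, it shows that $\alpha=1$ is the critical exponent of recurrence.

\begin{theo}\label{converse}
Let $T$ be a homeomorphism of a compact metric space and let $x$ be a point. Suppose that there are $C_0\ge1$ and $0<\theta<1$ such that, with $L_n=\exp(C_0|n|^\theta)$,
\[
T^n\text{ is $L_n$-Lipschitz}\quad\text{and}\quad \dist(T^nx,x)\ge 1/L_n\qquad(n\ne0).
\]
Then for all large $K$ and $V=K\dist(\cdot,x)$, the bottom of the spectrum of $H_{T,V,x}$ is an eigenvalue.
\end{theo}

The closest precedent we know is Bjerkl\"ov's study \cite{Bj} of the lowest energy for a single deep well over a Diophantine rotation. Separating resonances scale by scale is a classical idea, see \cite{FSW}.

\begin{rem}
The modulus in Theorem \ref{main} has to be fixed in advance: no aperiodic system works for all continuous $V$ (Proposition \ref{continuous}). In Theorem \ref{obstruction} the function $V$ depends on $x$. We do not decide whether the conclusion of Theorem \ref{main} can hold for analytic diffeomorphisms other than those of Theorem \ref{obstruction}, or for diffeomorphisms of surfaces. Smooth mixing surface diffeomorphisms that are limits of conjugates of a rotation were recently constructed in \cite{WYZ}.
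\end{rem}

Our flow is a limit of flows with closed orbits, in the spirit of \cite{AK}. Mixing is due to the shear between orbits of different periods. As in \cite{F1}, a new shear is switched on before the previous one is averaged out. As in \cite{F2,FQ}, recurrence is obtained by suppressing the shear on a small set. The difference is that these small sets are now made to cover the torus. We cut it into many thin strips and make each strip in turn exactly periodic, while the others keep shearing. For $d\ge4$ a spare linear coordinate labels the strips. For $d=3$ there is none, and we remove the shear from a strip by bending the orbits inside it.

\section{Recurrence and eigenvalues}\label{sec.spectral}

\subsection{The Gordon condition}
Gordon's lemma \cite{G} states that the Schr\"odinger operator with a bounded potential $v:\Z\to\R$ has no eigenvalues if there are integers $k_n\to\infty$ with
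\[
\max_{1\le l\le k_n}|v(l)-v(l\pm k_n)|\le n^{-k_n}.
\]
The following variant of \cite[Proposition 1]{FQ} reduces the second part of Theorem \ref{main} to the first.

\begin{prop}\label{gordon}
Given a modulus $\varpi$, choose $\rho_k>0$ such that $\varpi(k^k\rho_k)\le k^{-2k}$. If $T$ is bi-Lipschitz, $x$ is $\rho$-recurrent and $V$ is $\varpi$-continuous, then $H_{T,V,x}$ has no eigenvalues.
\end{prop}

\begin{proof}
Let $L\geq1$ be a Lipschitz constant for $T^{\pm1}$, and let $k\ge L$ satisfy $\dist(T^kx,x)<\rho_k$. For $1\le l\le k$ we have $\dist(T^lx,T^{l\pm k}x)\le L^k\rho_k\le k^k\rho_k$. Hence $|V(T^lx)-V(T^{l\pm k}x)|\le Ck^{-2k}$, which is at most $k^{-k}$ for large $k$. Apply Gordon's lemma to a sequence of such times with $k_n\ge n$.
\end{proof}

Some modulus is needed, as one sees from a cocycle of the type introduced by Besicovitch \cite{Be}.

\begin{prop}\label{continuous}
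If $x$ is not periodic, then $H_{T,V,x}$ has an eigenvalue for some continuous $V$.
\end{prop}

\begin{proof}
For $j\ge0$ take a continuous $\chi_j:\Omega\to[0,1]$ with $\chi_j(x)=1$ and $\chi_j(T^nx)=0$ for $0<|n|\le2\cdot4^{j+1}$. Put
\[
g_j(y)=\max_{i\in\Z}\,(2^j-2^{-j}|i|)_+\,\chi_j(T^iy).
\]
Then $0\le g_j\le g_j(x)=2^j$ and $|g_j\circ T-g_j|\le2^{-j}$, and $g_j(T^nx)=0$ for $4^j\le|n|\le4^{j+1}$. Thus $\psi=\sum_j(g_j\circ T-g_j)$ is continuous, and
\[
u_n=\exp\sum_j\big(g_j(T^nx)-g_j(x)\big)\le\exp(-\sqrt{|n|}/2).
\]
Since $u_{n+1}=e^{\psi(T^nx)}u_n$, we have $H_{T,V,x}u=0$ for $V=-e^{\psi}-e^{-\psi\circ T^{-1}}$.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
Multiplication by $(-1)^n$ conjugates $H_{T,V,y}$ to
\[
(H_yu)(n)=K\dist(T^ny,x)\,u(n)-u(n+1)-u(n-1).
\]
Let $\lambda$ be the bottom of the spectrum of $H_x$. Testing on $\delta_0$ gives $\lambda\le0$.

The restriction of $H_x$ to $[-N,N]$ has a nonnegative ground state, whose energy $\lambda_N$ tends to $\lambda$. Extended by zero, this state satisfies $(H_x-\lambda_N)u\le0$ at every site. Normalize its maximum to $1$, translate a site where the maximum is attained to the origin, and pass to a subsequence. We get a point $y$ and a sequence $u$ with
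\begin{equation}\label{sub}
0\le u\le1=u(0),\qquad (H_y-\lambda)u\le0 .
\end{equation}
We will prove that $y=x$ and $u\in\ell^2$. Then $\langle u,(H_x-\lambda)u\rangle\le0$, and since $H_x\ge\lambda$ it follows that $H_xu=\lambda u$.

Write $D_k=\dist(T^ky,x)$. Given $k\in\Z$ and $\ell\ge1$, let $v(j)=u(k+j)$ for $|j|\le\ell$ and $v(j)=0$ otherwise. By \eqref{sub},
\[
\langle v,(H_{T^ky}-\lambda)v\rangle\le B:=u(k+\ell)u(k+\ell+1)+u(k-\ell)u(k-\ell-1).
\]
On the other hand $\langle v,(H_x-\lambda)v\rangle\ge0$. The potential of $H_{T^ky}$ exceeds that of $H_x$ by $KD_k$ at the origin, and the two differ by at most $KL_jD_k$ at $j\ne0$. Therefore
\begin{equation}\label{peak}
KD_k\Big(u(k)^2-\sum_{0<|j|\le\ell}L_j\,u(k+j)^2\Big)\le B .
\end{equation}

Fix a multiple $A\ge16$ of $8$ with $A^{1-\theta}\ge2$. Then fix $s$ so large that
\[
s>64(1+2C_0A^\theta),\qquad\sum_{j\ne0}L_je^{-s|j|^\theta/4}\le\frac12 ,
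\]
and let $K\ge4e^{2s}$. Put $\ell_m=A^m$ and $s_m=2^{-m}s$. Call a site $k$ \emph{$m$-dominant} if $u(k)>0$ and
\[
u(k+j)\le e^{s_m|j|}u(k)\qquad\text{for }|j|\le\ell_m .
\]
An $(m+1)$-dominant site is $m$-dominant, and $0$ is $m$-dominant for every $m$. We prove by induction that
\begin{equation}\label{Dm}
D_k\le\exp(-s\ell_m^\theta/64)\qquad\text{for every $m$-dominant $k$.}
\end{equation}
For $m=0$, \eqref{sub} gives $KD_ku(k)\le u(k+1)+u(k-1)\le2e^su(k)$, which suffices. Assume \eqref{Dm} at all levels $i\le m$.

\smallskip
\noindent\emph{Separation.} Let $i\le m$. If $k$ and $k+n$ are $i$-dominant and $0<|n|\le\ell_{i+1}$, then
\[
1/L_n\le\dist(T^nx,x)\le L_nD_k+D_{k+n}\le2L_n\exp(-s\ell_i^\theta/64).
\]
This contradicts the choice of $s$, since $L_n^2\le\exp(2C_0A^\theta\ell_i^\theta)$. So distinct $i$-dominant sites are more than $\ell_{i+1}$ apart.

\smallskip
\noindent\emph{Decay.} Let $k$ be $(m+1)$-dominant and let $i\le m$. We claim that
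\begin{equation}\label{decay1}
u(n)\le e^{-s_i|n-k|}u(k)\qquad\text{for }|n-k|\le\ell_{i+1}/8 .
\end{equation}
Choose $n'$ maximizing $u(n')e^{-s_i|n'-n|}$ subject to $|n'-k|\le\ell_{i+1}$. Then $u(n')>0$ and $u(n)\le u(n')e^{-s_i|n'-n|}$. Let $r=|n'-k|$. If $r\le\ell_{i+1}/2$, the maximality of $n'$ and the triangle inequality show that $n'$ is $i$-dominant. By separation $n'=k$, and \eqref{decay1} follows. Otherwise $r\ge4|n-k|$, and since $k$ is $(i+1)$-dominant,
\[
u(n)\le u(k)\,e^{s_ir/2}\,e^{-s_i(r-|n-k|)}\le u(k)\,e^{-s_i|n-k|}.
\]
This proves the claim.

For $1\le|j|\le\ell_{m+1}/8$, use \eqref{decay1} with the least $i\geq0$ such that $|j|\le\ell_{i+1}/8$. Then $\ell_i\le8|j|$, so $2^i\le\ell_i^{1-\theta}\le8|j|^{1-\theta}$. We obtain
\begin{equation}\label{decay2}
u(k+j)\le e^{-s|j|^\theta/8}u(k)\qquad\text{for }|j|\le\ell_{m+1}/8 .
\end{equation}

\smallskip
\noindent\emph{Conclusion.} Insert \eqref{decay2} in \eqref{peak}, with $\ell=\ell_{m+1}/8-1\ge\ell_{m+1}/16$. This gives $KD_k/2\le2\exp(-s\ell^\theta/4)$, and hence \eqref{Dm} at level $m+1$. The induction is complete. Taking $k=0$ and $m\to\infty$ in \eqref{Dm} and \eqref{decay2}, we get $y=x$ and $u\in\ell^2$. \qed

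\section{Mixing flows with every point super-recurrent}\label{sec.flows}

In this section $d\ge3$ and $\rho$ are fixed, and $\mu$ is the Haar measure of $\T^d$.

\subsection{Reparametrized flows}
Let $\cX$ be the set of pairs $(Y,\tau)$, where $Y$ is a smooth vector field on $\T^d$ preserving $\mu$, and $\tau$ is a smooth function, such that
\[
|Y|<2,\qquad \tfrac12<\tau<2,\qquad\int\tau\,d\mu=1 .
\]
With the $C^\infty$ topology, $\cX$ is an open subset of a complete metric space. To a pair we associate the vector field $X=Y/\tau$ and its flow $\Phi^t$, which preserves $\tau\mu$.

\subsection{Mixing criterion}
We test mixing on coboundaries, as in \cite{FU}. Define
\[
\cC(Y,\tau,t)=\sup\Big|\int (Xg)\circ\Phi^t\cdot h\,\tau\,d\mu\Big|,
\]
where $g$ and $h$ range over the smooth functions whose derivatives of orders $0$, $1$ and $2$ have norm at most $1$. These functions form a relatively compact subset of $C^1$, so $\cC$ is continuous in $(Y,\tau,t)$. Also $\cC\le4$.

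\begin{prop}[Mixing criterion]\label{criterion}
If the flow of $Y$ is uniquely ergodic and $\cC(Y,\tau,t)\to0$ as $t\to+\infty$, then $\Phi^t$ is mixing, and $\Phi^1$ is uniquely ergodic and minimal.
\end{prop}

\begin{proof}
If $\nu$ is invariant for $X$, then $\nu/\tau$ is invariant for $Y$. So $\Phi^t$ is uniquely ergodic. If $f\in L^2(\tau\mu)$ is orthogonal to $Xg$ for all smooth $g$, then $\int g\circ\Phi^t\cdot f\tau\,d\mu$ does not depend on $t$. Thus $f$ is invariant, hence constant. The functions $Xg$ are therefore dense among the functions of zero mean, and mixing follows.

Let $\nu$ be a $\Phi^1$-invariant probability measure. Then $\int_0^1\Phi^t_*\nu\,dt=\tau\mu$. Since $\tau\mu$ is ergodic for $\Phi^1$, we get $\Phi^t_*\nu=\tau\mu$ for almost every $t$, so $\nu=\tau\mu$. This measure has full support, which gives minimality.
\end{proof}

\begin{defi}
A pair $(Y,\tau)$ is \emph{$(\eta,t_0)$-stretched} if $\cC(Y,\tilde\tau,t)<\eta$ for all $t\ge t_0$ and all $\tilde\tau$ in some neighborhood of $\tau$ with $(Y,\tilde\tau)\in\cX$.
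\end{defi}

This property survives small changes of $\tau$. Changes of $Y$ will need an argument.

\subsection{Periodic pairs and recurrence}
A pair is \emph{periodic}, with period $P\in\{1,2,\dots\}$, if $Y=P^{-1}\partial_s$ in some smooth global coordinates $(w,s)\in\T^{d-1}\times\T$ in which $\mu=dw\,ds$. We call such coordinates a \emph{chart}. A volume preserving change of the variable $w$ gives another chart. Put
\[
\bar\tau(w)=\int_\T\tau(w,s)\,ds .
\]
The orbit of $\Phi^t$ above $w$ closes up at time $P\bar\tau(w)$. Hence
\begin{equation}\label{flat}
\Phi^P\text{ is the identity on the set }\{\bar\tau=1\}.
\end{equation}
This is our only source of recurrence.

A periodic pair is \emph{normal} if it has a chart in which $\bar\tau$ depends on a single coordinate of $w$. When $d\ge4$ we also require this chart to be a linear automorphism of $\T^d$, so that $Y$ is a constant vector field.

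\subsection{The inductive step}
Fix a dense sequence $(g_i)$ in $C(\T^d)$.

\begin{prop}\label{step}
Let $\cU\subset\cX$ be an open set containing a normal $(\eta,t_0)$-stretched pair, and let $0<\eta'<\eta$ and $n\ge1$. Then there are $t_1\ge t_0+1$ and a normal $(\eta',t_1)$-stretched pair $(Y,\tau)\in\cU$ such that:
\begin{enumerate}
\item $\cC(Y,\tau,t)<\eta$ for $t_0\le t\le t_1$;
\item for some $R>0$ and all $i\le n$, the mean of $g_i$ over any orbit segment of $Y$ of duration $R$ differs from $\int g_i\,d\mu$ by less than $1/n$;
\item for every $x\in\T^d$ there is an integer $k\ge n$ with $\dist(\Phi^kx,x)<\rho_k$.
\end{enumerate}
\end{prop}

By compactness, each of (1), (2) and (3) is an open condition on the pair. We first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eta_n=5\cdot2^{-n}$. In the standard coordinates the pair $(\partial_s,1)$ is normal, and it is $(\eta_0,0)$-stretched. Put $\cU_0=\cX$ and $t_0=0$. Applying Proposition \ref{step} repeatedly, we get times $t_n\to\infty$ and normal $(\eta_n,t_n)$-stretched pairs $(Y_n,\tau_n)\in\cU_{n-1}$. Each time we choose an open ball $\cU_n$ around $(Y_n,\tau_n)$, of radius less than $1/n$ and with closure in $\cU_{n-1}$, on which (1), (2) and (3) remain true.

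The pairs converge to some $(Y,\tau)\in\bigcap_n\cU_n$. By (2), every invariant probability measure of $Y$ equals $\mu$. By (1), $\cC(Y,\tau,t)<\eta_{n-1}$ on $[t_{n-1},t_n]$, so Proposition \ref{criterion} applies. By (3), every point is $\rho$-recurrent for $T=\Phi^1$. If $d\ge4$, all the $Y_n$ are constant, and so is $Y$. The spectral statement follows from Proposition \ref{gordon}.
\end{proof}

\subsection{Two operations on periodic pairs}
The first operation lets the orbits drift slowly in one direction. This averages $\bar\tau$ in that direction and keeps the shear in another one.

Let $(Y,\tau)$ be periodic with period $P$, and write $w=(a,w')$ with $a\in\T$. For an integer $N\ge1$ put
\[
Y_N=P^{-1}(\partial_s+N^{-1}\partial_a),\qquad\tau_N=\tau-e_N,
\]
where $e_N$ is the part of the Fourier series of $\tau$ in the variables $(a,s)$ with frequencies $(-Nj,j)$, $j\ne0$. As $\tau$ is smooth, $(Y_N,\tau_N)\to(Y,\tau)$ when $N\to\infty$. The new pair is periodic with period $NP$, in the chart with base coordinates $(w',s-Na)$ and fiber coordinate $a$. Because $e_N$ has been removed, we have exactly
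\begin{equation}\label{average}
\bar\tau_N=\int_\T\bar\tau(a,w')\,da .
\end{equation}
We call this operation a \emph{drift along $a$}.

\begin{prop}[Drift]\label{drift}
Let $(Y,\tau)$ be periodic and $(\eta,t_0)$-stretched, and let $0<\eta'\le\eta$. Let $b$ be one of the coordinates of $w'$. Suppose that $\partial_b\bar\tau$ does not vanish on an open set $G\subset\T^{d-1}$ of measure greater than $1-\eta'/8$, which is invariant under translations in $a$. Then there is $t_1\ge t_0+1$ such that, for all large $N$, the pair $(Y_N,\tau_N)$ is both $(\eta,t_0)$-stretched and $(\eta',t_1)$-stretched.
\end{prop}

The second operation is only needed for $d=3$. It provides coordinates in which a drift erases the shear in one strip and changes nothing elsewhere.

\begin{prop}[Unwinding a strip]\label{unwind}
Let $I\subset\T$ be a proper closed interval and let $F$ be a smooth function supported in its interior. Every neighborhood of $0$ in $C^\infty(\T^2)$ contains a function $e(b,c)$, supported in $I\times\T$, with the following property. There are smooth area preserving coordinates $(\tilde b,a)$ on $\T^2$, equal to $(b,c)$ outside $I\times\T$, such that
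\[
\int_\T\big(F'(b)+e(b,c)\big)\,da=0\qquad\text{on every circle }\{\tilde b=\mathrm{const}\}.
\]
In particular, $e$ has zero mean.
\end{prop}

We postpone the proofs of these two propositions to Sections \ref{sec.drift} and \ref{sec.unwind}.

\subsection{Proof of Proposition \ref{step}}
We modify the given pair finitely many times. Each modification is either the addition to $\tau$ of an arbitrarily small function of zero mean, or a drift with $N\ge n$ arbitrarily large. We can therefore stay in $\cU$. Whenever an open condition has been obtained, we shrink $\cU$ so that it holds until the end. The current pair is always denoted by $(Y,\tau)$.

Fix an integer $M\geq2$ with $1/M<\eta'/16$, and let $I_j=[\frac{j-1}M,\frac jM]$ for $1\le j\le M$. If $d\ge4$, put $\psi(b)=\cos2\pi b$. If $d=3$, put $\psi=F_1'+\dots+F_M'$, where $F_j$ is smooth and supported in the interior of $I_j$, and $F_j''\ne0$ on a subset of $I_j$ of relative measure greater than $1-\eta'/16$.

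\smallskip
\noindent\emph{Equidistribution and a new shear.}
We may assume that $\bar\tau=1+f(w_1)$, where $f$ has zero mean. For a large integer $Q$, pass to the coordinates
\[
a=w_1,\qquad w'=(w_i-Q^{i-1}w_1)_{2\le i\le d-1},
\]
and let $b$ be the first coordinate of $w'$. In the old coordinates $\partial_a=(1,Q,\dots,Q^{d-2})$. As $Q\to\infty$, the mean of a continuous function over the two dimensional tori $\{w'=\mathrm{const}\}$ tends uniformly to its integral. Indeed, for a nontrivial character this mean vanishes once $Q$ is large. Fix $Q$ so that the error is less than $1/(2n)$ for $g_1,\dots,g_n$.

Add $\eps\psi(b)$ to $\tau$, with $\eps>0$ small. Then $\partial_b\bar\tau=\eps\psi'(b)$, and Proposition \ref{drift} applies with $G=\{\psi'(b)\ne0\}$. After a drift along $a$ the pair is $(\eta',t_1)$-stretched and satisfies (1). It satisfies (2) if $N$ is large, because the closed orbits of $Y_N$ equidistribute uniformly in the tori $\{w'=\mathrm{const}\}$. By \eqref{average},
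\[
\bar\tau=1+\eps\psi(b).
\]
From now on Proposition \ref{drift} is used with $\eta'$ and $t_1$ in place of $\eta$ and $t_0$, so the pair remains $(\eta',t_1)$-stretched.

It remains to obtain (3). We will define closed sets $\Sigma_1,\dots,\Sigma_M$ that cover $\T^d$, and arrange for each $j$ that $\bar\tau=1$ on $\Sigma_j$ at some stage. If $P_j\ge n$ is the period at that stage, \eqref{flat} gives the open condition
\begin{equation}\label{record}
\max_{x\in\Sigma_j}\dist(\Phi^{P_j}x,x)<\rho_{P_j},
\end{equation}
which we then keep. Together, these conditions imply (3).

\smallskip
\noindent\emph{Recurrence when $d\ge4$.}
Fix a coordinate $r$ of $w$ other than $b$. It will not be changed below. Put $\Sigma_j=\{r\in I_j\}$. For $1\le j\le M$ let $\chi_j$ be a smooth function on $\T$ whose zero set is $I_j$, and let $\chi_0=\chi_{M+1}=1$.

We treat $j=1,\dots,M+1$ in turn. At the beginning of step $j$, after renaming a coordinate,
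\[
\bar\tau=1+\eps_{j-1}\chi_{j-1}(r)\cos2\pi a .
\]
Since $d-1\ge3$, there is a coordinate $b$ of $w$ other than $a$ and $r$. Add $\eps_j\chi_j(r)\cos2\pi b$ to $\tau$, with $\eps_j>0$ small. Proposition \ref{drift} applies with $G=\{\chi_j(r)\sin2\pi b\ne0\}$, whose measure is at least $1-1/M$. After a drift along $a$,
\[
\bar\tau=1+\eps_j\chi_j(r)\cos2\pi b .
\]
For $j\le M$ this equals $1$ on $\Sigma_j$, and we record \eqref{record}. After step $M+1$, $\bar\tau$ depends on $b$ only. All the charts have been linear, so the final pair is normal.

\smallskip
\noindent\emph{Recurrence when $d=3$.}
Now $w=(b,c)$. Put $\Sigma_j=\{b\in I_j\}$. We treat $j=1,\dots,M$ in turn. At the beginning of each step,
\begin{equation}\label{form}
\bar\tau=1+\sum_{i=1}^M\eps_iF_i'(b)\qquad\text{with all }\eps_i>0 .
\end{equation}
Apply Proposition \ref{unwind} to $I_j$ and $\eps_jF_j$. Add the resulting small function $e(b,c)$ to $\tau$, and pass to the coordinates $(\tilde b,a)$. Nothing changes outside $\Sigma_j$, and $\Sigma_i=\{\tilde b\in I_i\}$ for every $i$. Proposition \ref{drift} applies with the coordinate $\tilde b$ and
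\[
G=\{\tilde b\notin I_j,\ \psi'(\tilde b)\ne0\},
\]
whose measure exceeds $1-\eta'/16-1/M>1-\eta'/8$. After a drift along $a$,
\[
\bar\tau=1+\sum_{i\ne j}\eps_iF_i'(\tilde b).
\]
This equals $1$ on $\Sigma_j$, and we record \eqref{record}. We then add $\eps_jF_j'(\tilde b)$ to $\tau$, with a new $\eps_j>0$ so small that all the conditions obtained so far are kept. Renaming the coordinates restores \eqref{form}. In particular the final pair is normal. \qed

\subsection{Proof of Proposition \ref{drift}}\label{sec.drift}
Choose a smooth $\chi:\T^{d-1}\to[0,1]$, with compact support in $G$, such that $8\int(1-\chi)<\eta'$. We claim that there are constants $C$ and $t_*$ for which
\begin{equation}\label{uniform}
\cC(Y_N,\tilde\tau,t)\le8\int(1-\chi)+\frac Ct\qquad(t\ge t_*),
\end{equation}
for all large $N$ and all $\tilde\tau$ in a fixed open neighborhood of $\tau$.

This proves the proposition. Indeed, choose $t_1\ge\max(t_*,t_0+1)$ so that the right side is less than $\eta'$ for $t\ge t_1$. Since $\tau_N\to\tau$, the pair $(Y_N,\tau_N)$ is $(\eta',t_1)$-stretched for large $N$. On the compact interval $[t_0,t_1]$, the inequality $\cC<\eta$ holds in a neighborhood of $(Y,\tau)$ by continuity. So the pair is also $(\eta,t_0)$-stretched.

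To prove the claim we work in the chart $z=(a,w',s)$, in which $Y_N$ is constant. Constants may depend on the chart, $P$, $\tau$ and $\chi$, but not on $N$, $\tilde\tau$ or $t$. The flow of $X=Y_N/\tilde\tau$ is
\[
\Phi^t(z)=z+uY_N,\qquad\text{where}\quad\int_0^{u}\tilde\tau(z+rY_N)\,dr=t .
\]
Thus $t/2\le u\le2t$. Put
\[
\sigma(t,z)=\int_0^{u}\partial_b\tilde\tau(z+rY_N)\,dr .
\]
Differentiating the equation for $u$ gives $\partial_bu=-\sigma/\tilde\tau(\Phi^tz)$. It follows that $|\sigma|+|\partial_b\sigma|\le Ct$ and that
\begin{equation}\label{shear}
\partial_b(g\circ\Phi^t)=(\partial_bg)\circ\Phi^t-\sigma\cdot(Xg)\circ\Phi^t .
\end{equation}

Let $G_0\subset G$ be the compact set formed by the translates in $a$ of the support of $\chi$. On $G_0$ we have $|\partial_b\bar\tau|\ge\kappa$ for some $\kappa>0$, and $\partial_b\bar\tau$ has constant sign on each circle $\{w'=\mathrm{const}\}$. Every orbit of $Y_N$ stays above one such circle. Every segment of it of duration $P$ stays within $1/N$ of a closed orbit of $Y$. So for $N$ large and $\tilde\tau$ close to $\tau$, the mean of $\partial_b\tilde\tau$ over the segment is within $\kappa/2$ of the value of $\partial_b\bar\tau$ at its initial point. Adding up the segments, we get
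\[
|\sigma|\ge\kappa t/4-C\ge\kappa t/8\qquad\text{above }G_0,\text{ for }t\ge t_* .
\]

Let $g$ and $h$ be as in the definition of $\cC$. The function $k=\chi h\tilde\tau/\sigma$, extended by zero off the support of $\chi$, is smooth and satisfies $|k|+|\partial_bk|\le C/t$. By \eqref{shear} and an integration by parts,
\[
\int(Xg)\circ\Phi^t\cdot\chi h\tilde\tau\,d\mu
=\int\big(k\cdot(\partial_bg)\circ\Phi^t+\partial_bk\cdot g\circ\Phi^t\big)\,d\mu=O(1/t).
\]
Since $|Xg|\le4$ and $|h\tilde\tau|\le2$, the same integral with $1-\chi$ in place of $\chi$ is at most $8\int(1-\chi)$ in absolute value. This proves \eqref{uniform}. \qed

\subsection{Proof of Proposition \ref{unwind}}\label{sec.unwind}
After an affine change of $b$ we may work on $\R\times\T$, with $I=[0,1]$ and $F$ supported in $[4\kappa,1-4\kappa]$, where $0<\kappa<1/8$. The new circles will be graphs $b=\Gamma(c,y)$, indexed by $y\in\R$. As $y$ increases, a thin finger grows across the strip. Its two steep sides then travel in opposite directions around the circle, and finally meet. The mean of $F'$ on the graph will vanish exactly while the sides travel. The small error made at the beginning and at the end will be cancelled by $e$.

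Fix a smooth nondecreasing function $\gamma$ on $\R$ with
\[
\gamma(z)=\kappa\ \ (z\le0),\quad\gamma(z)=z\ \ (2\kappa\le z\le1-3\kappa),\quad\gamma(z)=1-2\kappa\ \ (z\ge1).
\]
Fix also a smooth function $W_0$ with $W_0(u)=|u|$ for $|u|\ge1$ and $0\le W_0\le1$ on $[-1,1]$. For $\Lambda>20$, define a smooth function $W:\T\to[0,\Lambda]$ by
\[
W(c)=\begin{cases}W_0(2\Lambda c),&|c|\le\frac14,\\ \Lambda-W_0(2\Lambda c-\Lambda),&|c-\frac12|\le\frac14 .\end{cases}
\]
Choose a smooth function $\beta$ on $\R$ with $\beta'>0$, $\beta(0)=0$, $\beta(\Lambda+1)=\kappa$, and $\beta'=\kappa/10$ outside $[3,\Lambda-2]$. Put
\[
\Gamma(c,y)=\gamma\big(y-W(c)\big)+\beta(y).
\]
We have $\partial_y\Gamma>0$, so the graphs foliate $\R\times\T$. Those with $0\le y\le\Lambda+1$ fill $[\kappa,1-\kappa]\times\T$, and the others are circles $\{b=\mathrm{const}\}$.

Let $J(y)=\int_\T F(\Gamma(c,y))\,dc$. It vanishes for $y\notin[0,\Lambda+1]$. For $0\le\beta\le\kappa$ we have $F(\gamma(z)+\beta)=F(z+\beta)$ for all $z$, because both sides vanish unless $z\in[2\kappa,1-3\kappa]$. Hence, for $0\le y\le\Lambda+1$,
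\[
J(y)=\int_\T F\big(y+\beta(y)-W(c)\big)\,dc ,
\]
and only the points with $y-1<W(c)<y$ contribute. There are three ranges.
\begin{itemize}
\item For $2\le y\le\Lambda-1$, these points lie on the two branches where $W$ is affine with slope $\pm2\Lambda$. So $J(y)=\Lambda^{-1}\int F$ is constant.
\item For $0\le y\le3$, $J(y)=(2\Lambda)^{-1}\int_\R F\big(y+\kappa y/10-W_0(u)\big)\,du$. This is $\Lambda^{-1}$ times a smooth function of $y$ that does not depend on $\Lambda$.
\item For $\Lambda-2\le y\le\Lambda+1$, in the same way, $J(y)$ is $\Lambda^{-1}$ times a smooth function of $y-\Lambda$ that does not depend on $\Lambda$.
\end{itemize}
In particular $J'$ is supported in $[0,2]\cup[\Lambda-1,\Lambda+1]$.

Fix a smooth function $\zeta$ on $\T$ with support in $(\frac18,\frac38)$ and integral $1$. Define $e$ by
\[
e\big(\Gamma(c,y),c\big)=-\zeta(c)\,J'(y)/\partial_y\Gamma(c,y).
\]
It is supported in $[\kappa,1-\kappa]\times\T$, and for every $y$,
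\begin{equation}\label{cancel}
\int_\T\big(F'(\Gamma)+e(\Gamma,c)\big)\,\partial_y\Gamma\,dc=J'(y)-J'(y)=0 .
\end{equation}
On the support of $\zeta$ we have $\Lambda/4<W<3\Lambda/4$. For such $c$,
\[
\Gamma=\kappa+\frac{\kappa y}{10}\quad(y\le3),\qquad
\Gamma=1-\kappa+\frac{\kappa(y-\Lambda-1)}{10}\quad(y\ge\Lambda-2).
\]
It follows that $e$ is $\Lambda^{-1}$ times a smooth function of $(b,c)$ that does not depend on $\Lambda$. So $e\to0$ in $C^\infty$ as $\Lambda\to\infty$.

Finally, index the graphs by $\tilde b=\int_\T\Gamma(c,y)\,dc$ instead of $y$, and put
\[
a=\int_0^c\partial_{\tilde b}\Gamma(c',\tilde b)\,dc' .
\]
Since $\partial_{\tilde b}\Gamma$ is positive and has mean $1$ in $c$, the pair $(\tilde b,a)$ is a smooth coordinate system on $\R\times\T$. It equals $(b,c)$ for $b\notin[\kappa,1-\kappa]$, and $db\wedge dc=d\tilde b\wedge da$. On each graph, $da$ is a constant multiple of $\partial_y\Gamma\,dc$. Thus \eqref{cancel} is the required identity. \qed

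\section{Exceptional points of reparametrized linear flows}\label{sec.obstruction}

We now prove Theorem \ref{obstruction}. Let $\Phi^t$ be the flow of $\omega/\tau$ and let $T=\Phi^1$. As the flow is mixing, the coordinates of $\omega$ are rationally independent. After a reflection and a rescaling of $\omega$ and $\tau$, we may assume that $\omega_d=1$. We write $\|\cdot\|$ for the distance to the integer lattice. The letters $c$ and $C$ denote positive constants that depend only on the flow.

\subsection{Criterion for an exceptional point}
Put
\[
S_u(x)=\int_0^u\tau(x+r\omega)\,dr,\quad\eps_m=e^{-\sqrt m},\quad\cM=\{m\ge1:\|m\omega\|\le\eps_m\}.
\]

\begin{prop}\label{slow}
If $\|S_m(x)\|\ge\eps_m$ for all large $m\in\cM$, then $x$ is exceptional.
\end{prop}

\begin{proof}
We have $T^kx=x+u\omega$, where $S_u(x)=k$. Differentiating in $x$ shows that $T^k$ is $C|k|$-Lipschitz for $k\ne0$. Let $k$ be large and positive, let $\delta=\dist(T^kx,x)=\|u\omega\|$, and let $m$ be the integer nearest to $u$. Then $ck\le m\le Ck$, and $|u-m|\le\delta$ because $\omega_d=1$. Hence $\|m\omega\|\le C\delta$ and $\|S_m(x)\|\le C\delta$. Whether or not $m\in\cM$, we get $C\delta\ge\eps_m$.

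There are no periodic points, and negative times reduce to positive ones by the Lipschitz bound. So $\dist(T^kx,x)\ge\exp(-C_0\sqrt{|k|})$ for some $C_0$ and all $k\ne0$. Thus $x$ is not super-recurrent, and Theorem \ref{converse} applies with $\theta=1/2$.
\end{proof}

Mixing enters through the following bound: for some $c_0>0$,
\begin{equation}\label{osc}
\osc S_m:=\max S_m-\min S_m\ge c_0\qquad\text{for all large }m\in\cM .
\end{equation}
Otherwise $\osc S_m\to0$ along a sequence in $\cM$. The times $t_m=S_m(0)$ tend to infinity, and $\Phi^{t_m}(x)=\Phi^{t_m-S_m(x)}(x+m\omega)$ tends uniformly to $x$. This contradicts mixing.

\subsection{The analytic case}
We use a standard estimate of Cartan type. Let $g$ be holomorphic in a fixed strip around $\R$, with $g(0)\ne0$ and $|g|\le B|g(0)|$, where $B\ge2$. Then for $0<\eps<1$,
\begin{equation}\label{cartan}
\mathrm{Leb}\{\xi\in[-d,d]:|g(\xi)|<\eps|g(0)|\}\le C\eps^{c/\log B}\log B .
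\end{equation}
To see this, map the strip conformally onto the unit disc, fixing $0$. The interval goes into a disc $|\xi|\le r<1$. Fix $r<r'<1$. By Jensen's formula, $g$ has at most $C\log B$ zeros $\xi_i$ in $|\xi|\le r'$. The maximum principle and Harnack's inequality, applied to $g/\prod(\xi-\xi_i)$, give $|g(\xi)|\ge B^{-C}|g(0)|\prod|\xi-\xi_i|$ for $|\xi|\le r$. So either the bound \eqref{cartan} is trivial, or each point of the set lies within $C\eps^{c/\log B}$ of some $\xi_i$. This proves \eqref{cartan}.

Suppose that $\tau$ is analytic. Then $S_m$ is holomorphic and bounded by $Cm$ in a fixed complex neighborhood of $\T^d$. Let $m\in\cM$ be large and let $k$ be an integer with $|k|\le Cm$. By \eqref{osc}, $|S_m-k|\ge c_0/2$ at some point $x_0\in\T^d$. Apply \eqref{cartan} to $S_m-k$ on each line through $x_0$, with $B=Cm$. Integrating in polar coordinates and summing over $k$, we get
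\[
\mu\{x:\|S_m(x)\|<\eps_m\}\le Cm\log m\cdot\exp(-c\sqrt m/\log m).
\]
These bounds are summable. Part (ii) of Theorem \ref{obstruction} follows from the Borel--Cantelli lemma and Proposition \ref{slow}.

\subsection{The three torus}
Let $d=3$. We may assume that $\cM$ is infinite, since otherwise Proposition \ref{slow} applies to every point.

\smallskip
\noindent\emph{Rational approximations.}
For $m\in\cM$, the integer vector nearest to $m\omega$ is a positive multiple of a primitive vector $v$, whose last coordinate $q$ divides $m$. We say that $m$ \emph{belongs} to $v$. Then $|q\omega-v|\le\eps_m\le\eps_q$. So $q\in\cM$, $q$ determines $v$, and only finitely many $m$ belong to $v$.

List these vectors as $v_1,v_2,\dots$, with last coordinates $q_1<q_2<\cdots$. Let $m_n$ be the largest integer belonging to $v_n$, and let $\delta_n=|q_n\omega-v_n|\le\eps_{m_n}$. From now on $n\ge n_0$, with $n_0$ large. The integer vector $q_{n+1}v_n-q_nv_{n+1}$ is nonzero. Therefore $1\le q_{n+1}\delta_n+q_n\delta_{n+1}\le q_{n+1}\delta_n+\frac12$, and
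\begin{equation}\label{growth}
\delta_{n+1}\le1/q_{n+1}\le2\delta_n\le2\eps_{m_n}\le2e^{-\sqrt{q_n}} .
\end{equation}

Let $\tau_n(x)=\int_0^1\tau(x+sv_n)\,ds$. Comparing the line of direction $\omega$ with the closed line of direction $v_n$ gives
\begin{equation}\label{compare}
|S_m-m\tau_n|\le Cm\eps_m\qquad\text{if $m$ belongs to }v_n .
\end{equation}
Taking $m=q_n$ and using \eqref{osc}, we get $\osc\tau_n\ge c_0/(2q_n)$.

The function $\tau_n$ is the part of the Fourier series of $\tau$ with frequencies orthogonal to $v_n$. These frequencies form a lattice of rank two and covolume $|v_n|$, with $q_n\le|v_n|\le Cq_n$. Let $k_n$ be a shortest nonzero vector of this lattice. Then $|k_n|\le C\sqrt{q_n}$, and every vector of the lattice outside $\Z k_n$ has length at least $\sqrt{q_n}$. This is where we use $d=3$. Let $\psi_n$ be the part of the Fourier series of $\tau$ with frequencies in $\Z k_n$. It is a function of $\langle k_n,x\rangle\in\T$. Since $\tau$ is smooth,
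\begin{equation}\label{psi}
|\tau_n-\psi_n|\le Cq_n^{-2},\qquad\osc\psi_n\ge c_0/(3q_n).
\end{equation}
Both $\tau_n$ and $\psi_n$ are averages of translates of $\tau$. So they are uniformly Lipschitz, and they are constant in the direction $v_n$. Hence each of them, call it $f$, satisfies
\begin{equation}\label{slide}
|f(x+r\omega)-f(x)|\le C\delta_n\qquad(0\le r\le2q_n).
\end{equation}

Call $n$ \emph{linked} if $\langle k_n,v_{n+1}\rangle=0$. In that case $k_{n+1}=\pm k_n$, because $|k_n|<\sqrt{q_{n+1}}$ by \eqref{growth}. So $\psi_{n+1}=\psi_n$.

\smallskip
\noindent\emph{Choice of the point.}
Let
\[
D(q)=\{\xi\in\R:\|m\xi\|\ge m^{-3}\text{ for all }m\ge q\}.
\]
These sets increase with $q$, and $[0,\max\tau]\setminus D(q)$ has measure at most $Cq^{-2}$.

Fix $N>n_0$. We construct points $x_N,x_{N-1},\dots,x_{n_0}$ such that
\begin{equation}\label{goal}
\dist\big(\tau_n(x_n),D(q_n)\big)\le C/q_{n+1}.
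\end{equation}
For $n<N$ we will select a point $x_n'=x_{n+1}+sv_{n+1}$, with $0\le s\le1$, on the circle $E_n=x_{n+1}+\R v_{n+1}$. We then put $x_n=x_{n+1}+sq_{n+1}\omega$, so that $\dist(x_n,x_n')\le\delta_{n+1}$. For $n=N$ we let $E_N=\T^3$ and $x_N=x_N'$. As the $q_n$ grow fast,
\begin{equation}\label{orbit}
x_l\in x_n+[0,2q_n]\,\omega\qquad(l\le n).
\end{equation}

Cut $[n_0,N]$ into maximal intervals of integers $[i,j]$ in which all indices except the last are linked. On such an interval $\psi_i=\dots=\psi_j$. We treat the intervals from right to left.

Consider first the last index $j$. Either $j=N$ or $j$ is not linked, so $\langle k_j,\cdot\rangle$ maps $E_j$ onto $\T$. By \eqref{psi}, $\tau_j(E_j)$ is an interval of length at least $\osc\psi_i-Cq_j^{-2}\ge c_0/(4q_i)$. We can therefore choose $x_j'\in E_j$ with $\tau_j(x_j')\in D(q_i)$. This gives \eqref{goal} for $n=j$.

Now let $i\le n<j$. The frequencies orthogonal to both $v_n$ and $v_{n+1}$ are the multiples of $k_n$. So the mean of $\tau_n$ over the circle $E_n$ is $\psi_n(x_{n+1})=\psi_j(x_{n+1})$. By the intermediate value theorem we can choose $x_n'\in E_n$ at which $\tau_n$ takes this value. By \eqref{slide}, \eqref{orbit} and \eqref{psi},
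\[
|\tau_n(x_n)-\tau_j(x_j')|\le C\big(\delta_{n+1}+\delta_j+q_j^{-2}+\delta_{j+1}\big)\le C/q_{n+1}.
\]
Since $\tau_j(x_j')\in D(q_i)\subset D(q_n)$, this proves \eqref{goal}.

By \eqref{goal}, \eqref{orbit}, \eqref{slide} and \eqref{growth}, the point $x=x_{n_0}$ satisfies
\[
\dist\big(\tau_n(x),D(q_n)\big)\le C\eps_{m_n}\qquad(n_0\le n\le N),
\]
with $C$ independent of $N$. By compactness, some $x$ satisfies this for all $n\ge n_0$. If $m$ belongs to $v_n$, then $q_n\le m\le m_n$, and \eqref{compare} gives
\[
\|S_m(x)\|\ge m^{-3}-Cm\eps_m\ge\eps_m
\]
for large $m$. By Proposition \ref{slow}, $x$ is exceptional. This proves part (i) of Theorem \ref{obstruction}. \qed

\end{document}
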